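\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{{\bf R}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\dd}{\text{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ek}{E_{kin}^{nda}}
\newcommand{\Ep}{E_{pot}^{nda}}

\begin{document}

\title{Virial theorem for nodal hypersurface and domain averages of many interacting electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the nodal hypersurface and domain averages of interacting Coulomb ground states obey the virial theorem, with a relative error that vanishes as a power of the number of electrons. To leading order, the energy of a heavy atom is thus given by the nodal hypersurface average alone, which equals $0.7687\ldots Z^{7/3}$. We also treat fixed-node states and find the limits of a class of weighted averages.
\end{abstract}

\maketitle

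Diffusion Monte Carlo represents a many-body state by an ensemble of random walkers. For fermions, the walkers are confined to the domains in which a trial function has a fixed sign. The result is exact when the boundary of these domains, the node, is exact [1,2]. It is therefore of interest to find quantities which live on the node and can be determined for realistic Hamiltonians.

Hu, Rasch and Mitas [3] introduced such a quantity. For a real eigenstate $\Psi(\bR)$ of $H=-\frac12\nabla^2+V$, with $\bR=(\br_1,\ldots,\br_N)$ and node $\partial\Omega$, they defined the nodal hypersurface and domain averages (nda)
$$
\Ek=\frac{\int_{\partial\Omega}|\nabla\Psi|\,\dd S}{\int|\Psi|\,\dd\bR},
\qquad
\Ep=\frac{\int V|\Psi|\,\dd\bR}{\int|\Psi|\,\dd\bR},
$$
and showed that
\begin{equation}\label{nda}
E=\Ek+\Ep .
\end{equation}
Related identities for Laplace eigenfunctions are due to Dong and to Sogge and Zelditch [4]. Mitas and Annaberdiyev [5] later introduced weighted averages, related them to differences of eigenvalues, proposed variational formulations, and studied the Be atom.

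These works do not determine how the energy of a large interacting system is divided between the two terms of Eq.~(\ref{nda}). The interacting examples have two [3] or four [5] electrons. For noninteracting electrons in a subshell $l=n-1$, the nda components approach the usual expectations as $l\to\infty$ [3]. For certain ensembles of Slater determinants, it is also known that the limiting density does not depend on the power of $|\Psi|$ [6]. We know of no corresponding result for interacting atoms. The difficulty is that the variational principle controls $\Psi^2$, whereas Eq.~(\ref{nda}) involves $|\Psi|$. The distinction matters: a nodeless ground state has $\Ek=0$ for every $N$.

A toy model suggests what to expect. For noninteracting fermions in a harmonic well, the ground state is $e^{-\omega\bR^2/2}$ times a homogeneous polynomial of degree $D$, where $D$ is of order $N^{4/3}$. Radial integration gives $\Ep=\omega(D+3N)/2$. Since $E=\omega(D+3N/2)$, we get $\Ek=\omega D/2$, which approaches $E_{kin}=E/2$ in relative terms. We will show that the same happens for exact, fully correlated atoms (Table I).

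\begin{table}[h]\renewcommand{\arraystretch}{1.4}
\caption{Nodal hypersurface average relative to the usual kinetic energy. The first three systems are noninteracting. The last row is Eq.~(\ref{atom}).}
\begin{tabular}{lc}
\hline\hline
State & $\Ek/E_{kin}$\\
\hline
$^1S(1s^22s^2)$ [3] & $16/221$\\
Subshell $l=n-1$ [3] & $l/(l+2)$\\
Harmonic well & $D/(D+3N/2)$\\
Interacting neutral atom\quad & $1+O(Z^{-1/30}\ln^{1/10}Z)$\\
\hline\hline
\end{tabular}
\end{table}

Let us consider $N\ge2$ electrons and nuclei of total charge $Z=\sum_aZ_a$. In atomic units $H=T+V$, with $T=-\frac12\nabla^2$ and
$$
V=-A+\sum_{i<j}\frac{g}{r_{ij}}+U,\qquad
A=\sum_{i,a}\frac{Z_a}{|\br_i-\bx_a|}.
$$
Here $U\ge0$ is the repulsion of the nuclei, $0\le g\le1$, and $gN\le2Z$. Let $E_0$ be the infimum of the fermionic spectrum over all spins and nuclear positions. For an atom this is the ground state energy.

We treat exact and fixed-node states together. Fix the numbers of up and down spins, and let $G$ be the group of permutations of like-spin electrons. Let $\Psi_T$ be real, continuous and antisymmetric under $G$, and put $\Omega=\{\Psi_T\ne0\}$. Denote by $H_\Omega$ and $T_\Omega$ the Dirichlet operators with form domain $H^1_0(\Omega)$. By a {\em fixed-node state} we mean $\Psi=\psi\,\text{sgn}\Psi_T$, where $\psi\ge0$ is symmetric under $G$ and
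$$
H_\Omega\psi=E\psi,\qquad E\le0,\qquad\int\psi\,\dd\bR=1 .
$$
Any real exact eigenstate with $E\le0$ below the continuum threshold decays exponentially [7], and so is of this form with $\Psi_T=\Psi$. We write $\Delta=E-E_0\ge0$ and define the nodal measure
$$
\dd\nu=\big[\tfrac12\nabla^2\psi+(E-V)\psi\big]\dd\bR
$$
in the sense of distributions. Its total mass is $\Ek$. For exact eigenstates $\dd\nu=|\nabla\Psi|\,\dd S$ on the node, as we verify in a) below. Our main result is the following.

(I) {\em There is an absolute constant $C$ such that every fixed-node state satisfies $0\le\Ek\le CN^{1/3}Z^2$ and}
\begin{multline}\label{main}
\frac{|\Ek+E_0|+|\Ep-2E_0|}{N^{1/3}Z^2}\\
\le C\left(\frac{\ln N}{N^{1/3}}\right)^{1/10}
+C\left(\frac{\Delta}{N^{1/3}Z^2}\right)^{1/2}.
\end{multline}

No regularity of the node and no spectral gap are assumed. A neutral atom ($g=1$, $N=Z$) has a ground state below the threshold [7], and Lieb and Simon proved that $E_0\sim-c_{TF}Z^{7/3}$ with $c_{TF}=0.7687\ldots$ [8]. For this state $\Delta=0$ and $E_{kin}=-E_0$, so that
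\begin{equation}\label{atom}
\begin{split}
\Ek&=-E_0+O\big(Z^{23/10}\ln^{1/10}Z\big)\\
&=c_{TF}Z^{7/3}\,[1+o(1)].
\end{split}
\end{equation}
To leading order, the domain term can therefore be eliminated from Eq.~(\ref{nda}).

The second result concerns weighted averages. Let $f$ be a bounded $C^2$ function on $\mathbb R^3$ with bounded first and second derivatives. Let $\rho_{TF}$ be the Thomas-Fermi density of the neutral atom with $Z=1$, and put
$$
m(\bR)=\frac1N\sum_if(Z^{1/3}\br_i),\qquad m_{TF}=\int f\rho_{TF}\,\dd\br .
$$

(II) {\em Consider fixed-node states of neutral atoms with $Z\to\infty$ and $\Delta=o(Z^{7/3})$. For every bounded continuous function $w$,}
\begin{align*}
\int w(m)\,|\Psi|\,\dd\bR&\to w(m_{TF}),\\
Z^{-7/3}\int w(m)\,\dd\nu&\to c_{TF}\,w(m_{TF}).
\end{align*}

In other words, both $|\Psi|$ and the nodal measure concentrate on configurations with the Thomas-Fermi profile.

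Let us now prove these statements. We view $|\Psi|$ as the distribution of the end point of a path absorbed at the node. Scaling determines the average of $V$ along the path, and the remaining task is to transfer this value to the end point. The Coulomb singularities obstruct the transfer, and we control them with an exclusion principle for absorbed paths.

From here on, lengths are in units of $1/Z$ and energies in units of $Z^2$. The nuclear charges become $z_a=Z_a/Z$, with $\sum_az_a=1$, and the coupling becomes $\gamma=g/Z\le2/N$. The natural energy and length are
$$
K=N^{1/3},\qquad L=N^{2/3}=N/K .
$$
The letter $C$ denotes absolute constants, which may change from line to line.

a) {\em Preliminaries and the nodal measure.}
Rescaling the electronic and nuclear positions shows that, on antisymmetric functions,
\begin{equation}\label{scale}
T+\mu V\ge\mu^2E_0\qquad(\mu>0).
\end{equation}
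The operator $T-A$ is a convex combination of noninteracting atomic Hamiltonians. Filling the hydrogenic levels thus gives $-CK\le E_0\le E\le0$. In particular $\Delta\le CK$.

Let $B_t$ be standard Brownian motion in $\mathbb R^{3N}$ and $\zeta$ its exit time from $\Omega$. The Feynman-Kac formula
$$
e^{-tH_\Omega}\phi(\bR)=\EE_\bR\big[e^{-\int_0^tV(B_s)\dd s}\phi(B_t);\,t<\zeta\big]
$$
holds for Coulomb potentials on any open set [9]. For one electron, the mean of $\int_0^t\dd s/|\br(s)-\bx_a|$ is at most $2\sqrt t$ for every starting point. We apply Khas'minskii's lemma [9] to each electron on time intervals of length $1/256$. Since the electrons move independently,
\begin{equation}\label{khas}
\sup_\bR\EE_\bR\,e^{4\int_0^tA(B_s)\dd s}\le e^{CN(1+t)} .
\end{equation}
The function $1/r^2$ is locally integrable, so Eq.~(\ref{khas}) and the Schwarz inequality show that $e^{-H_\Omega}|V|$ is bounded. Hence $\int|V|\psi=e^E\int\psi\,e^{-H_\Omega}|V|$ is finite. The same holds for $\int A\psi$.

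We have $e^{-tH}\psi\ge e^{-tH_\Omega}\psi=e^{-tE}\psi$. Differentiation at $t=0$ shows that $\nu$ is a positive measure, and it is clearly supported on $\partial\Omega$. Testing it with cutoff functions which tend to one gives $\int\dd\nu=E-\Ep$.

An exact eigenstate is locally Lipschitz [10]. Testing with a cutoff function then shows that, locally, a ball of radius $r$ has $\nu$-measure $O(r^{3N-1})$. Thus $\nu$ vanishes on sets of zero $(3N-1)$-dimensional measure. These include the collision points and the set $\Psi=\nabla\Psi=0$ [10]. On the rest of the node, Green's formula gives $\dd\nu=|\nabla\Psi|\,\dd S$. We have therefore recovered Eq.~(\ref{nda}), including for singular nodes.

b) {\em Paths which end in $|\Psi|$.}
Let $P$ be the law of Brownian motion with initial density $\psi$, and define
$$
\dd Q_t=e^{tE-\int_0^tV(B_s)\dd s}\,1_{\{t<\zeta\}}\,\dd P .
$$
Because $e^{-tH_\Omega}\psi=e^{-tE}\psi$, this is a probability measure. Under $Q_t$ the point $B_{t-s}$ has the density $\psi\,e^{s(E-H_\Omega)}1$, which does not depend on $t$. We denote the corresponding average by $\langle\cdot\rangle_s$ and put
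$$
[\phi]_t=\frac1t\int_0^t\langle\phi\rangle_s\,\dd s,\qquad[\phi]_0=\langle\phi\rangle_0 .
$$
The quantity we want is $\Ep=[V]_0$. By Eq.~(\ref{khas}), $e^{-sH_\Omega}1$ is bounded on bounded time intervals, so $[|V|]_t$ is finite. The number
$$
M=\sup_{t>0}\,[A]_t
$$
is finite as well. For $t\le1$ we use the same boundedness. For $t\ge1$, Jensen's inequality gives
$$
t[A]_t\le\ln\EE_{Q_t}e^{\int_0^tA}\le\ln\EE_P\,e^{2\int_0^tA}\le CN(1+t).
$$

For a path functional $F\ge0$, we apply Jensen's inequality to $\EE_P[e^F;t<\zeta]=\EE_{Q_t}e^{F-tE+\int V}$. As $V-E\ge-A$, we get
\begin{equation}\label{ent}
\EE_{Q_t}F\le tM+\ln\EE_P\big[e^F;\,t<\zeta\big].
\end{equation}
This is the standard entropy inequality [11].

c) {\em Close pairs are absorbed at the node.}
Brownian motion has been used before to study nodal domains [12]. What we need is a version of local exclusion [13] for the survival probability. The computation follows the one behind Caffarelli's monotonicity formula [14].

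Suppose that $\bR$ contains $k$ disjoint like-spin pairs, with separations $d_1,\ldots,d_k$. Let $\bR_*$ be obtained by moving both members of each pair to their midpoint, so that $|\bR-\bR_*|^2=\frac12\sum_jd_j^2$. Fix $\tau>0$ and a ball $\mathcal B$ centered at the origin, and put $u_t=e^{-tT_\Omega}1_{\mathcal B}$. This function is symmetric, takes values in $[0,1]$, and belongs to $H^1_0(\Omega)$ for $t>0$. We extend it by zero.

Let $p_s$ be the Gaussian density with mean $\bR_*$ and variance $s$ in each coordinate. For $0<s<\tau$ define
$$
I(s)=\int u_{\tau-s}^2\,p_s\le1 .
$$
Using $\partial_sp_s=\frac12\nabla^2p_s$, and abbreviating $u=u_{\tau-s}$, we find
$$
I'(s)=\int\nabla u\cdot\nabla(up_s)+\frac12\int u^2\nabla^2p_s
=\int|\nabla u|^2p_s .
$$
The function $u\,\text{sgn}\Psi_T$ belongs to $H^1(\mathbb R^{3N})$ and is odd in the relative coordinate of each pair. Its Gaussian mean in that coordinate therefore vanishes. The Gaussian Poincar\'e inequality in each of the $k$ mutually orthogonal relative coordinates gives $I'(s)\ge(k/s)I(s)$. Consequently $I(\tau/2)\le2^{-k}$.

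Let $\tilde p$ be the density $p_{\tau/2}$ recentered at $\bR$. By the Markov property and the Schwarz inequality,
\begin{align*}
u_\tau(\bR)\le\int u_{\tau/2}\,\tilde p
&\le\Big(I(\tau/2)\int\tilde p^{\,2}/p_{\tau/2}\Big)^{1/2}\\
&\le2^{-k/2}e^{|\bR-\bR_*|^2/\tau}.
\end{align*}
As $\mathcal B$ grows, the left side tends to the survival probability $P_\bR(\tau<\zeta)$. If all $d_j^2\le3\tau/16$, the right side is at most $e^{-k/4}$, because $\frac12\ln2-\frac3{32}>\frac14$.

Now tile $\mathbb R^3$ with cubes $q$ of side $\sqrt\tau/4$. A cube with $n_q$ electrons contains at least $(n_q-2)/2$ disjoint like-spin pairs. Hence
\begin{equation}\label{surv}
P_\bR(\tau<\zeta)\le e^{-X/8},\qquad X=\sum_q(n_q-2)_+ .
\end{equation}
This holds for every antisymmetric node, and the constant does not depend on $N$.

d) {\em Exclusion principle for $|\Psi|$.}
Choose a center, either a nucleus or one of the electrons. Let $n_\ell(\bR)$ be the number of other electrons within distance $\ell$ of it. We claim that
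\begin{equation}\label{count}
[n_\ell]_t\le C(K\ell^2)^{3/5}\qquad(\ell>0,\ t\ge0).
\end{equation}

Start free Brownian motion at $\bR$ and condition on the position of the center at time $\tau$. The other electrons are independent. Electron $i$ ends within $\ell$ of the center with probability $h(\br_i)\le1$, where $h$ is the heat kernel integrated over a ball of radius $\ell$. The suprema of the heat kernel over the cubes sum to at most $C\tau^{-3/2}$. Therefore
$$
\sum_ih(\br_i)\le X+2\sum_q\sup_qh\le X+C\ell^3\tau^{-3/2}.
$$
Define $\alpha$ by $e^{2\alpha}=9/8$. The conditional mean of $e^{2\alpha n_\ell(B_\tau)}$ is $\prod_i[1+h(\br_i)/8]$, so that
$$
\EE_\bR\,e^{2\alpha n_\ell(B_\tau)}\le e^{X/8+C\ell^3\tau^{-3/2}} .
$$
When we combine this with Eq.~(\ref{surv}) by the Schwarz inequality, $X$ cancels:
\begin{equation}\label{block}
\sup_\bR\EE_\bR\big[e^{\alpha n_\ell(B_\tau)};\,\tau<\zeta\big]\le e^{C\ell^3\tau^{-3/2}} .
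\end{equation}

For an integer $J\ge1$ and $0\le s<\tau$, we use Eq.~(\ref{ent}) with $t=s+J\tau$ and $F=\alpha\sum_{j=1}^Jn_\ell(B_{j\tau})$. The Markov property and Eq.~(\ref{block}) give
$$
\frac{\alpha}{J}\sum_{j=0}^{J-1}\langle n_\ell\rangle_{s+j\tau}\le2\tau M+C\ell^3\tau^{-3/2}.
$$
With $\tau=(\ell^3/M)^{2/5}$ the right side is $C(M\ell^2)^{3/5}$. For $0\le t\le\tau$ we take $J=1$. For $t>\tau$ we take $J=\lceil t/\tau\rceil\le2t/\tau$ and integrate over $s$. In both cases $[n_\ell]_t\le C(M\ell^2)^{3/5}$.

It remains to bound $M$. We write $1/r=\int_r^\infty\ell^{-2}\dd\ell$ and use $n_\ell\le N$ for $\ell>\ell_0=N^{5/6}M^{-1/2}$. For every $t\ge0$ this yields
$$
[A]_t\le CM^{3/5}\ell_0^{1/5}+N/\ell_0\le CN^{1/6}M^{1/2}.
$$
Since $M$ is finite, we conclude that $M\le CK$, which proves Eq.~(\ref{count}). We also get $\Ek=E-[V]_0\le[A]_0\le CK$, the first assertion of (I).

e) {\em Average along the path.}
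Let $t=\theta L$ with $1\le\theta\le K$. Let $W\ge-2A-K$ be a symmetric potential made of Coulomb terms and a bounded function. Suppose that $T+W\ge b$ on antisymmetric functions, with $b\le0$. Then
\begin{equation}\label{growth}
\sup_\bR\EE_\bR\big[e^{-\int_0^tW};\,t<\zeta\big]\le e^{-tb+CN\ln N}.
\end{equation}
To see this we follow Simon's argument [15], keeping track of the dimension. Let $\mathcal D$ be the union of the balls of radius $\Lambda=C_1\sqrt N\,t$ around the images of $\bR$ under $G$. A path which ends outside $\mathcal D$ has probability at most $2^{3N/2}e^{-\Lambda^2/4t}$. By Eq.~(\ref{khas}) and the Schwarz inequality, such paths contribute at most $1\le e^{-tb}$ if the absolute constant $C_1$ is large enough.

The other paths contribute $e^{-H'}\phi(\bR)$, where $H'=T_\Omega+W$ and $\phi=e^{-(t-1)H'}1_{\mathcal D}$. Multiplication by $\text{sgn}\Psi_T$ maps symmetric functions in $H^1_0(\Omega)$ to antisymmetric functions of the same energy. Thus $\|\phi\|_2\le e^{-tb}|\mathcal D|^{1/2}$. Equation (\ref{khas}) and the Schwarz inequality also give $e^{-H'}\phi\le e^{CN}\|\phi\|_2$. Finally, $t\le N$ implies $|\mathcal D|\le N!\,(2\Lambda)^{3N}\le e^{CN\ln N}$. This proves Eq.~(\ref{growth}).

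In terms of $Q_t$, and with $N/t=K/\theta$, we obtain
\begin{equation}\label{mgf}
\frac1t\ln\EE_{Q_t}e^{\int_0^t(V-W)}\le E-b+\frac{CK\ln N}{\theta}.
\end{equation}
Choose $W=(1+\lambda)V$ with $|\lambda|\le1/2$. By Eq.~(\ref{scale}) we may take $b=(1+\lambda)^2E_0$. Jensen's inequality then gives
$$
-\lambda\big([V]_t-2E_0\big)\le\Delta+\lambda^2|E_0|+\frac{CK\ln N}{\theta}.
$$
If $\theta\ge\ln N$, the number $\varepsilon=\Delta/K+(\ln N)/\theta$ is bounded by an absolute constant. Taking $\lambda$ to be a small multiple of $\pm\sqrt\varepsilon$, we find
\begin{equation}\label{avg}
\big|[V]_t-2E_0\big|\le CK\Big(\frac\Delta K+\frac{\ln N}{\theta}\Big)^{1/2}.
\end{equation}

f) {\em Transfer to the end point.}
For $0\le s\le t$ put $F=|B_t-B_{t-s}|^2/4t$. Then $\EE_Pe^F\le2^{3N/2}$, and Eq.~(\ref{ent}) gives
\begin{equation}\label{disp}
\EE_{Q_t}|B_t-B_{t-s}|^2\le C(t^2M+Nt)\le Ct^2K,
\end{equation}
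where we used $t\ge L$.

Write $V=U+\sum_pc_p/|{\bf y}_p|$. Here $p$ runs over the electron-nucleus and electron-electron pairs, ${\bf y}_p$ is the separation, and $c_p$ is $-z_a$ or $\gamma$. Since $\gamma N\le2$, Eq.~(\ref{count}) implies
\begin{equation}\label{pairs}
\Big[\sum_p|c_p|\,1_{\{|{\bf y}_p|<r\}}\Big]_{t'}\le CN(r/L)^{6/5}
\end{equation}
for all $r>0$ and $t'\ge0$. Put $\ell=\sigma L$, $v_p=1/\max(|{\bf y}_p|,\ell)$ and $V_\ell=U+\sum_pc_pv_p$. We integrate Eq.~(\ref{pairs}) against $r^{-2}$ on $(0,\ell)$ and against $4r^{-5}$ on $(\ell,\infty)$. This gives
\begin{align}
\big[\,|V-V_\ell|\,\big]_{t'}&\le CK\sigma^{1/5},\label{short}\\
\Big[\sum_p|c_p|v_p^4\Big]_{t'}&\le CNL^{-4}\sigma^{-14/5}.\label{fourth}
\end{align}
For any two configurations $\bR$ and $\bR'$ we have
\begin{gather*}
|v_p-v_p'|\le\tfrac12|{\bf y}_p-{\bf y}_p'|\,(v_p^2+v_p'^{\,2}),\\
\sum_p|c_p||{\bf y}_p-{\bf y}_p'|^2\le(1+\gamma N)|\bR-\bR'|^2 .
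\end{gather*}
We insert $\bR=B_t$ and $\bR'=B_{t-s}$ and average over $Q_t$ and $s$. The Schwarz inequality with Eqs.~(\ref{disp}) and (\ref{fourth}) yields
$$
\big|[V_\ell]_0-[V_\ell]_t\big|\le C\big(t^2KNL^{-4}\sigma^{-14/5}\big)^{1/2}=C\theta\sigma^{-7/5}.
$$
Adding Eq.~(\ref{short}) for $t'=0$ and $t'=t$, and choosing $\sigma=(\theta/K)^{5/8}$, we arrive at
\begin{equation}\label{end}
\big|[V]_0-[V]_t\big|\le CK(\theta/K)^{1/8}.
\end{equation}

For $N\ge100$ we have $\ln N\le K$, so $\theta=K^{1/5}(\ln N)^{4/5}$ lies between $\ln N$ and $K$. Equations (\ref{avg}) and (\ref{end}) give
$$
|\Ep-2E_0|\le CK\Big(\frac{\ln N}{K}\Big)^{1/10}+C\sqrt{K\Delta}.
$$
Since $\Ek+E_0=\Delta-(\Ep-2E_0)$ and $\Delta\le C\sqrt{K\Delta}$, Eq.~(\ref{main}) follows. For $N<100$ it follows from the bounds $\Ek,|E|,|E_0|\le CK$. This completes the proof of (I).

g) {\em Weighted averages.}
In the present units $m=N^{-1}\sum_if(\br_i/L)$, and constants may now depend on $f$. We use the following theorem of Lieb and Simon [8]. For any sequence of normalized antisymmetric states of neutral atoms with energies $E_0+o(K)$, the usual expectation of $m$ tends to $m_{TF}$.

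Given $\eta>0$, there is thus a $\delta>0$ with the following property for large $N$: every state of energy at most $E_0+\delta K$ has an expectation of $m$ within $\eta$ of $m_{TF}$. Fix $\lambda>0$, independent of $N$, such that $\lambda\sup|m-m_{TF}|\le\min(\delta,1)$. By considering the states below and above $E_0+\delta K$ separately, we get
$$
H\pm\lambda K(m-m_{TF})\ge E_0-\lambda\eta K .
$$
We apply Eq.~(\ref{mgf}) to these two potentials with $\theta=\sqrt K$. Because $\Delta=o(K)$ and $(\ln N)/\theta\to0$, Markov's inequality gives
$$
Q_t\Big(\Big|\frac1t\int_0^tm(B_s)\,\dd s-m_{TF}\Big|>2\eta\Big)
\le2e^{-\theta N[\lambda\eta-o(1)]}.
$$
Moreover $|\nabla m|\le C/(L\sqrt N)$. By Eq.~(\ref{disp}), the mean absolute difference between $m(B_t)$ and the time average of $m$ is at most $C\theta/K\to0$. Hence $m\to m_{TF}$ in probability under $\psi$. This is the first assertion of (II).

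For the second, put $\chi=(m-m_{TF})^2$. This function is bounded, $\langle\chi\rangle_0\to0$, and $|\nabla^2\chi|\le C/L^2$. The definition of $\nu$, with the cutoffs removed as in a), gives
$$
\int\chi\,\dd\nu=\big\langle\tfrac12\nabla^2\chi+(E-V)\chi\big\rangle_0\le CL^{-2}+\langle A\chi\rangle_0 .
$$
Splitting $A$ at the distance $\ell=\sigma L$ as in Eq.~(\ref{short}), we find
$$
\langle A\chi\rangle_0\le K\langle\chi\rangle_0/\sigma+CK\sigma^{1/5}.
$$
We let $N\to\infty$ and then $\sigma\to0$, and obtain $\int\chi\,\dd\nu=o(K)$. By (I), the total mass of $\nu$ is $[c_{TF}+o(1)]K$. Thus $m\to m_{TF}$ in probability also under the normalized nodal measure, and (II) follows.

{\em Conclusions.} The identity of Ref.~[3] fixes the sum of the nodal and domain averages. We have shown that for heavy interacting atoms each term is fixed separately to leading order, $\Ek\sim-E_0$ and $\Ep\sim2E_0$, and we have found the limits of the averages weighted by the electron profile. The main ingredient is the bound (\ref{surv}), which turns antisymmetry into an absorption estimate for an arbitrary node.

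The same limits hold for every fixed-node state with $\Delta=o(Z^{7/3})$. Unweighted averages can therefore distinguish accurate nodes of heavy atoms only through subleading terms. Our results are asymptotic. We have not evaluated the constant in Eq.~(\ref{main}), and its error term is too large to resolve the fixed-node bias of practical calculations. The harmonic example suggests that the exponent $1/30$ could be improved to $1/3$, but we have not proved this.

\bigskip
{\bf References.}

[1] J. B. Anderson, Quantum chemistry by random walk, J. Chem. Phys. {\bf 65}, 4121 (1976).

[2] W. M. C. Foulkes, L. Mitas, R. J. Needs and G. Rajagopal, Quantum Monte Carlo simulations of solids, Rev. Mod. Phys. {\bf 73}, 33 (2001).

[3] S. Hu, K. Rasch and L. Mitas, Many-body nodal hypersurface and domain averages for correlated wave functions, in {\sl Advances in Quantum Monte Carlo}, ACS Symp. Ser. {\bf 1094}, 77 (2012); arXiv:1307.5567.

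[4] R.-T. Dong, Nodal sets of eigenfunctions on Riemann surfaces, J. Differential Geom. {\bf 36}, 493 (1992); C. D. Sogge and S. Zelditch, Lower bounds on the Hausdorff measure of nodal sets, Math. Res. Lett. {\bf 18}, 25 (2011).

[5] L. Mitas and A. Annaberdiyev, Weighted nodal domain averages of eigenstates for quantum Monte Carlo and beyond, Chem. Phys. {\bf 557}, 111483 (2022).

[6] R. J. Berman, Determinantal point processes and fermions on complex manifolds: large deviations and bosonization, Commun. Math. Phys. {\bf 327}, 1 (2014).

[7] G. M. Zhislin, Trudy Moskov. Mat. Obshch. {\bf 9}, 81 (1960); J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Commun. Math. Phys. {\bf 34}, 251 (1973).

[8] E. H. Lieb and B. Simon, The Thomas-Fermi theory of atoms, molecules and solids, Adv. Math. {\bf 23}, 22 (1977); E. H. Lieb, Thomas-Fermi and related theories of atoms and molecules, Rev. Mod. Phys. {\bf 53}, 603 (1981), Sec. V.

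[9] K. L. Chung and Z. Zhao, {\sl From Brownian Motion to Schr\"odinger's Equation}, Springer, Berlin, 1995, Ch. 3.

[10] T. Kato, On the eigenfunctions of many-particle systems in quantum mechanics, Commun. Pure Appl. Math. {\bf 10}, 151 (1957); L. A. Caffarelli and A. Friedman, Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations, J. Differential Equations {\bf 60}, 420 (1985).

[11] M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, Commun. Pure Appl. Math. {\bf 28}, 1 (1975).

[12] S. Steinerberger, Lower bounds on nodal sets of eigenfunctions via the heat flow, Commun. Partial Differential Equations {\bf 39}, 2240 (2014).

[13] F. J. Dyson and A. Lenard, Stability of matter. I, J. Math. Phys. {\bf 8}, 423 (1967); D. Lundholm and J. P. Solovej, Local exclusion and Lieb-Thirring inequalities for intermediate and fractional statistics, Ann. Henri Poincar\'e {\bf 15}, 1061 (2014).

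[14] L. A. Caffarelli, A monotonicity formula for heat functions in disjoint domains, in {\sl Boundary Value Problems for Partial Differential Equations and Applications}, p. 53, Masson, Paris, 1993.

[15] B. Simon, Brownian motion, $L^p$ properties of Schr\"odinger operators and the localization of binding, J. Funct. Anal. {\bf 35}, 215 (1980).

\end{document}
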